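\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Large time asymptotics for the Kuramoto fluctuation SPDE\\ at arbitrary disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu\c con proved that the quenched fluctuations of the noisy Kuramoto model around a synchronized state grow linearly in time when the frequencies take two values $\pm\omega_0$ and $\omega_0$ is small. We determine the exact range of this result: for every $\omega_0$ and every coupling, it holds if and only if the state is the most synchronized one. Above the threshold at which that state appears, it extends to every symmetric law on $[-\omega_0,\omega_0]$. It also holds at strong coupling for every symmetric law with a first moment. We compute the random speed and the Brownian correction explicitly. The main step is a non-perturbative proof of spectral stability, based on a fluctuation--dissipation identity.
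\end{abstract}

\section{Introduction}

\subsection{The disordered Kuramoto model}
Consider $N$ rotators on $\bS=\mathbf R/2\pi\mathbf Z$,
\[
\dd\theta_j=\omega_j\dd t-\frac KN\sum_{i=1}^N\sin(\theta_j-\theta_i)\dd t+\dd B_j ,
\]
where $K>0$, the $B_j$ are independent Brownian motions, and the frequencies $\omega_j$ are independent with law $\mu$. Throughout, $\mu$ is symmetric. As $N\to\infty$, the empirical measure follows a McKean--Vlasov equation, which for large $K$ has non-uniform, or \emph{synchronized}, stationary solutions $q(\theta,\omega)$ \cite{Sak}.

\subsection{The fluctuation SPDE}
The quenched central limit theorem of \cite{L11} leads, around such a solution, to the equation
\begin{equation}\label{spde}
\eta_t=\eta_0+\int_0^tL\eta_s\dd s+W_t,\qquad
\bE\,W_t(\varphi)W_s(\psi)=(s\wedge t)\iint\varphi'\psi'\,q\dd\theta\dd\mu .
\end{equation}
Here $L$ is the linearization of the McKean--Vlasov equation at $q$, and primes on test functions denote $\partial_\theta$. The initial condition is a sum $\eta_0=\eta^{\rm ph}+\eta^{\rm dis}$ of two centered Gaussian fields, which come from sampling the phases and the frequencies. If $\varphi$ depends on $\omega$ only, then $\eta^{\rm ph}(\varphi)=0$ and $\eta^{\rm dis}(\varphi)$ has variance $\Var_\mu\varphi$.

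Lu\c con \cite[Th.~2.10]{L14} showed that these fluctuations are not self-averaging. For
\begin{equation}\label{binary}
\mu=\tfrac12(\delta_{-\omega_0}+\delta_{\omega_0}),
\end{equation}
$K>1$ and $\omega_0$ sufficiently small, $\eta_t/t$ converges in law to $v\,\partial_\theta q$, with a speed $v$ that depends on $\eta^{\rm dis}$. He asked whether this persists for large $\omega_0$ and for other laws $\mu$.

\subsection{Earlier work}
The obstacle is the linear stability of $q$. Giacomin, Lu\c con and Poquet \cite{GLP} proved it for laws supported in a sufficiently small interval. Lu\c con and Poquet \cite{LP} then obtained the rotation of the particle system on the time scale $\sqrt N$, for weak disorder with finite support, and computed its speed to first order in the disorder. Like \cite{L14}, both papers perturb the reversible case $\mu=\delta_0$. For strong bimodal disorder, the phase diagram has been studied by bifurcation analysis near the uniform state and by numerical computation \cite{BNS,BPS,Cam}. We know of no earlier proof of stability along the whole synchronized branch.

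Three ideas used below come from elsewhere. The reduction of stability to the zeros of analytic functions is standard for McKean--Vlasov equations; see \cite{Cor}. Identity \eqref{fdt} is a case of the modified fluctuation--dissipation relation of \cite{SS,CFG}. The cancellation behind the Fourier energy estimate \eqref{ball} was used by Dietert \cite{Die} for the noiseless model.

\subsection{Conclusion and perspectives}
For the law \eqref{binary} we obtain a complete answer (Theorem~\ref{th:binary}). For general laws we obtain sufficient conditions (Theorem~\ref{th:main}), and we show that some condition is necessary (Proposition~\ref{pr:three}). We do not decide whether the result holds for every unimodal law at every supercritical coupling.

\subsection{Organization of the paper}
The results are stated in Section~\ref{s:results}. Section~\ref{s:single} studies one rotator in a frozen mean field. Stability is proved in Section~\ref{s:spec} and the asymptotics of \eqref{spde} in Section~\ref{s:spde}. One elementary inequality is left to the appendix.

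\section{Main definitions and results}\label{s:results}

\subsection{Synchronized solutions}
For $\nu\in\mathbf R$ and $x>0$, let
\[
\mA=\partial_\theta^2+(\nu-x\sin\theta)\partial_\theta ,
\]
let $q$ be its invariant probability density on $\bS$, and write $\av f=\int fq\dd\theta$. Set $\kappa(\nu,x)=\av{\cos}/x$. A rotator of frequency $\omega$, in a stationary state with order parameter $r$, has generator $\frac12\mA$ with
\[
\nu=2\omega,\qquad x=2Kr .
\]
The substitution $\nu=2\omega$ is understood in all integrals against $\mu$. Up to rotation, the synchronized solutions are the densities $q$ associated with the roots $x>0$ of
\begin{equation}\label{fixed}
\int\kappa\dd\mu=\frac1{2K}.
\end{equation}
All roots satisfy $x\le2K$. We call the solution given by the largest root \emph{maximal}.

\begin{prop}\label{pr:kappa}
The function $\kappa$ is positive and decreasing in $|\nu|$, with $\kappa(\nu,0+)=1/(2+2\nu^2)$ and $\kappa(\nu,\infty)=0$. There is $x_*(\nu)\ge0$ such that $\partial_x\kappa>0$ on $(0,x_*)$ and $\partial_x\kappa<0$ on $(x_*,\infty)$. It is nondecreasing in $|\nu|$ and vanishes exactly when $\nu^2\le1/2$.
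\end{prop}

Define
\[
K_*(\omega_0)=\Big(2\sup_{x>0}\kappa(2\omega_0,x)\Big)^{-1}\le1+4\omega_0^2 .
\]
This is the threshold for the existence of synchronized solutions under \eqref{binary}. If $\omega_0\le2^{-3/2}$, then $K_*=1+4\omega_0^2$, and there is one solution for $K>K_*$ and none otherwise. If $\omega_0>2^{-3/2}$, solutions exist exactly for $K\ge K_*$, and there are two when $K_*<K<1+4\omega_0^2$.

\subsection{The evolution operator and its spectrum}
Our space of test functions is $\bH=L^2(\mu;H^1(\bS))$, and $\|\cdot\|_2$ is the norm of $L^2(\mathrm d\theta\otimes\mu)$. A function $p$ acts on $\bH$ by $p(\varphi)=\iint p\varphi\dd\theta\dd\mu$. The operator $L$ is the transpose of
\begin{equation}\label{Lstar}
L^*\varphi=\tfrac12\mA\varphi+K\sum_{f\in\{\cos,\sin\}}\ell_f(\varphi)f,\qquad \ell_f(\varphi)=\int\av{f'\varphi'}\dd\mu .
\end{equation}
The constants in our results are expressed through
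\begin{equation}\label{F}
F(\nu,x)=\sum_{k\ge0}t_k,\quad t_k=\prod_{j=1}^k\Big(1-\frac1{2j}\Big)\frac{x^2}{j^2+\nu^2},\qquad
g(\omega)=\omega\Big(1-\frac1{F(2\omega,x)}\Big).
\end{equation}
We shall see that $g(\omega)$ is the difference between the natural frequency of a rotator and its mean velocity.

\begin{theo}\label{th:spec}
Assume one of the following:
\begin{itemize}
\item[(a)] $\mu$ is supported in $[-\omega_0,\omega_0]$ and $K>K_*(\omega_0)$, where $\omega_0$ is arbitrary;
\item[(b)] $\int|\omega|\dd\mu<\infty$ and $K$ exceeds a constant depending on $\mu$;
\item[(c)] $K>1$ and $\int|\omega|\dd\mu$ is below a positive constant depending on $K$.
\end{itemize}
Then a maximal synchronized solution $q$ exists. It satisfies $\int\partial_\omega g\dd\mu>0$, and there are $c,\delta>0$ such that
\[
\|\partial_\theta e^{tL^*}\varphi\|_2\le ce^{-\delta t}\|\partial_\theta\varphi\|_2
\qquad\text{for all $t\ge0$ and all $\varphi\in\bH$ with $(\partial_\theta q)(\varphi)=0$.}
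\]
\end{theo}

\subsection{Long time evolution of the fluctuation SPDE}
When $\mu$ has no atoms, $\eta_t$ is white in $\omega$. We therefore define a solution of \eqref{spde} as a strongly continuous family of bounded linear maps $\eta_t:\bH\to L^2(\mathbf P)$ which satisfies the equation against every $\varphi$ in the domain $\mathcal D(L^*)$. We allow any such map $\eta_0$ that is independent of $W$ and has $\eta_0(1)=0$. When $\mu$ has finite support, we take $\eta_0$ square integrable in the dual $\bH'$, whose norm is equivalent to the $\bH^{-1}_\mu$ norm of \cite{L14}.

\begin{theo}\label{th:main}
In the setting of Theorem~\ref{th:spec}, equation \eqref{spde} has a unique solution, and
\begin{equation}\label{expansion}
\eta_t=(vt+D\beta_t)\,\partial_\theta q+R_t,\qquad \sup_{t\ge0}\bE|R_t(\varphi)|^2\le c\|\varphi\|_{\bH}^2 .
\end{equation}
Here $\beta$ is a standard Brownian motion independent of $\eta_0$, and
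\begin{equation}\label{speed}
v=-\frac{\eta_0(g)}{\int\partial_\omega g\dd\mu},\qquad
D^2=\frac{\iint\big(1-2\pi q(\pi-\theta,\omega)\big)^2q(\theta,\omega)\dd\theta\dd\mu}{\big(\int\partial_\omega g\dd\mu\big)^2}.
\end{equation}
For $\varphi\in\mathcal D(L^*)$, $\eta_t(\varphi)/t\to v\,(\partial_\theta q)(\varphi)$ almost surely. If $\mu$ has finite support, then $\sup_t\bE\|R_t\|_{\bH'}^2<\infty$.
\end{theo}

For $\eta_0=\eta^{\rm ph}+\eta^{\rm dis}$, the speed depends only on the disorder. It is a centered Gaussian variable with variance $\int g^2\dd\mu\,/\,(\int\partial_\omega g\dd\mu)^2$, which is positive unless $\mu=\delta_0$.

\begin{theo}\label{th:binary}
Let $\mu$ be given by \eqref{binary}, let $\omega_0,K>0$ be arbitrary, and let $q$ be a synchronized solution.
\begin{itemize}
\item[(i)] If $q$ is maximal, then $\partial_\omega g(\omega_0)>0$ and $\eta_t/t\to v\,\partial_\theta q$ in $L^2(\mathbf P;\bH')$, with $v$ as in \eqref{speed}. This includes the endpoint $K=K_*(\omega_0)$ when $\omega_0>2^{-3/2}$.
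\item[(ii)] Otherwise there are $\lambda>0$ and $\varphi\in\bH$ such that $e^{-\lambda t/2}\eta_t(\varphi)$ converges almost surely to a nonzero limit.
\end{itemize}
\end{theo}

\subsection{Comments on Theorems~\ref{th:main} and~\ref{th:binary}}
The constant $K_*(\omega_0)$ in (a) is optimal, since below it the law \eqref{binary} has no synchronized solution. For other laws, maximality alone is not enough.

\begin{prop}\label{pr:three}
Let $\mu=\frac13(\delta_{-\omega_0}+\delta_0+\delta_{\omega_0})$ and $K=4$. Synchronized solutions exist. For large $\omega_0$, each of them satisfies the conclusion of Theorem~\ref{th:binary}(ii) with complex $\varphi$ and $\lambda$, $\Re\lambda>0$.
\end{prop}

In \cite{L14} the speed is expressed through a solution $p$ of $Lp=\partial_\theta q$ with $p(1)=0$, and Remark~2.7 there suggests that $\int p(\theta,\omega_0)\dd\theta=-1/\omega_0$. Testing $Lp=\partial_\theta q$ against the function $\phi$ of \eqref{jordan} gives instead
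\[
\int p(\theta,\omega_0)\dd\theta=-\frac{\partial_\omega g}{g}(\omega_0)=-\frac1{\omega_0}-\frac{2\partial_\nu F}{F(F-1)}>-\frac1{\omega_0}.
\]
Thus the suggested value is never exact, and in Theorem~\ref{th:binary}(i) the Gaussian speed has variance $(\int p(\theta,\omega_0)\dd\theta)^{-2}>\omega_0^2$. The extra factor $2$ in the formula of \cite{L14} is a normalization: the two components of $\eta$ are not divided there by their weights $\frac12$. Finally, for $\mu=\delta_0$, \eqref{speed} gives $D^2=(1-I_0(x)^{-2})^{-1}$, the constant of \cite{BGP}.

\section{One rotator in a frozen field}\label{s:single}
The reflection $\theta\mapsto-\theta$ changes $\nu$ into $-\nu$, so we take $\nu\ge0$. Write
\[
y=x^2,\qquad m_n=\av{e^{in\theta}},\qquad m_1=C+iS,\qquad \rho=\nu-xS .
\]
Stationarity gives
\begin{equation}\label{stat}
q'=(\nu-x\sin\theta)q-\frac\rho{2\pi},\qquad (n-i\nu)m_n=\frac x2(m_{n-1}-m_{n+1})\quad(n\ge1).
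\end{equation}
Take the real part of the case $n=1$, and also of the sum of these equations multiplied by $\overline{m_n}$. This yields
\begin{equation}\label{moments}
x\av{\sin^2}=C+\nu S,\qquad \sum_{n\ge1}n|m_n|^2=\frac{xC}2 .
\end{equation}

\subsection{An auxiliary random integer (Proof of Proposition~\ref{pr:kappa})}
For $\nu>0$, \eqref{stat} gives the classical formula (see \cite[Ch.~11]{Ris})
\begin{equation}\label{q}
q(\theta)=\frac\rho{2\pi}\int_0^\infty e^{-\nu u+x\cos\theta-x\cos(\theta+u)}\dd u .
\end{equation}
The mean over $\theta$ of $e^{x\cos\theta-x\cos(\theta+u)}$ is $\sum_ky^k\sin^{2k}(u/2)/k!^2$. Integration by parts shows that $\nu\int_0^\infty e^{-\nu u}\sin^{2k}(u/2)\dd u=\prod_{j\le k}j(j-\frac12)/(j^2+\nu^2)$. Hence $\rho=\nu/F$, $g=xS/2$ and $q\le e^{2x}$. Differentiating the double integral in $x$, and using the substitution $\theta\mapsto\pi-\theta-u$, gives $\partial_x\log F=2C$. These facts extend to $\nu=0$ by continuity.

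Let $k$ be a random integer with law $t_k/F$, and let $\E$ denote its expectation. Put
\[
\gamma=\E k,\qquad V=\Var k,\qquad G=\E[k\,|\,k\ge1],\qquad \sigma=\frac{F-1}\gamma,\qquad \tau=\frac SC .
\]
The preceding formulas give
\begin{equation}\label{dict}
\begin{gathered}
xC=\gamma,\qquad \kappa=\frac\gamma y=\frac{\partial_yF}F,\qquad x\partial_x\kappa=\frac{2(V-\gamma)}y,\\
\tau=\frac\nu G=\sigma\rho,\qquad G=\gamma+\frac1\sigma,\qquad \nu=\rho+\gamma\tau .
\end{gathered}
\end{equation}
When $x$ increases or $\nu^2$ decreases, $\log t_k$ grows at a rate $H_k$ proportional to $k$ or to $\sum_{j\le k}(j^2+\nu^2)^{-1}$, respectively. In both cases $H$ is increasing and concave, with $H_0=0$. Under either move,
\begin{equation}\label{move}
\dot F=F\,\E H>0,\qquad \dot\gamma=\Cov(k,H)>0,\qquad \dot G=\Cov(k,H\,|\,k\ge1)>0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:kappa}]
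The first sentence follows from \eqref{dict}, \eqref{move} and $\kappa\le1/x$. Let $b_k=(k+\frac12)/((k+1)^2+\nu^2)$, so that $(k+1)t_{k+1}=yb_kt_k$. For $c>0$,
\[
(\kappa-c)F=\sum_k(b_k-c)t_k .
\]
The sign of $b_k-c$ is that of a concave quadratic in $k$. By Descartes' rule of signs, this power series in $y$ has at most two positive zeros, counted with multiplicity. Apply this with $c$ the value of $\kappa$ at a critical point. Then $\kappa-c$ has one double zero and no other, and it is negative at infinity. So a critical point is necessarily the unique maximum point.

If $\nu^2\le1/2$, then $b_0\ge b_1>b_2>\cdots$. There is at most one change of sign, hence no critical point. If $\nu^2>1/2$, then $\partial_y\kappa|_{y=0}=b_0(b_1-b_0)>0$, and a critical point exists.

Finally, let $\nu<\nu_0$ and $x>x_*(\nu_0)$. Choose $x'<x$ with $\gamma(\nu,x')=\gamma(\nu_0,x)$, and let $P'$ and $P$ be the corresponding laws of $k$. The sequence $\log(P'_k/P_k)$ is concave and tends to $-\infty$, so $P'>P$ exactly on a finite interval of integers. Take a monic quadratic which is negative on that interval and positive at all other integers. Its sum against $P'-P$ is negative. Since the means agree, $V(\nu,x')<V(\nu_0,x)<\gamma$. Thus $x_*(\nu)<x'<x$, and $x_*(\nu)\le x_*(\nu_0)$.
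\end{proof}

\subsection{Response functions}
For $\varphi=\sum\varphi_ne^{in\theta}$ and $u_n=n\varphi_n$, one has
\begin{equation}\label{fourier}
(\mA\varphi)_n=-(n-i\nu)u_n+\frac x2(u_{n+1}-u_{n-1}).
\end{equation}
As $u_0=0$, the positive and the negative modes form two closed systems, and $\Re\sum|n|\overline{\varphi_n}(\mA\varphi)_n=-\sum|n|^3|\varphi_n|^2$. Also $\Re\int\overline{\varphi'}(\mA\varphi)'\le-\int|\varphi''|^2+\frac x2\int|\varphi'|^2$. So $\sum(n^2+x|n|)|\varphi_n|^2$ decays at least like $e^{-t}$ under $e^{t\mA}$, and for all $\nu$,
\begin{equation}\label{decay}
\|(e^{t\mA}\varphi)'\|_{L^2(\bS)}\le\sqrt{1+x}\;e^{-t/2}\|\varphi'\|_{L^2(\bS)} .
\end{equation}
For $f\in\{\cos,\sin\}$ and $\Re\lambda>-\frac12$, we can therefore define
\[
(\lambda-\mA)\varphi_f=f-\av f,\quad\av{\varphi_f}=0,\qquad
\chi_f(\lambda)=\av{f'\varphi_f'},\qquad Y_f(\lambda)=\frac{\chi_f(0)-\chi_f(\lambda)}\lambda .
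\]
The functions $\chi_f$ and $Y_f$ are analytic in $\lambda$, even in $\nu$, and locally bounded in $\lambda$ uniformly in $\nu$. We write $\xi_f=\Re\varphi_f'$, and $\Var f$ for the variance under $q$.

\begin{lem}\label{le:resp}
One has $\chi_f(0)=\Var f-\kappa\rho\tau$, and
\begin{gather}
\chi_{\sin}(0)=\kappa,\qquad\chi_{\cos}(0)=\kappa+x\partial_x\kappa,\qquad xY_{\sin}=\av{\varphi_{\sin}'},\qquad xY_{\sin}(0)=\partial_\nu S,\label{static}\\
y=\gamma^2+2V+\nu^2-\rho^2 .\label{integral}
\end{gather}
For $\Re\lambda\ge0$ there is a real number $\mathcal E$ such that, for both choices of $f$,
\begin{gather}
\Re Y_f\ge\av{\xi_f^2}-\frac\rho x\,\mathcal E,\label{key}\\
\mathcal E\le\frac S2+\frac12\Big(\sum_{n\ge1}\frac{|m_n|^2}{n^3}\Big)^{1/2},\qquad
\mathcal E\le-\av{\xi_{\cos}}+\frac18\Big(\sum_{n\ge2}n|m_n|^2\Big)^{1/2}.\label{E}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{stat}, $-\av{\psi\mA\varphi}=\av{\psi'\varphi'}-\frac\rho{2\pi}\int\psi\varphi'\dd\theta$. The choices $\psi=f$ and $\psi=\overline{\varphi_f}$, with $\varphi=\varphi_f$, give
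\begin{gather}
\chi_f=\Var f-\lambda\av{f\varphi_f}+\frac\rho{2\pi}\int f\varphi_f'\dd\theta,\label{fdt}\\
\Re\av{f\varphi_f}=\Re\lambda\,\av{|\varphi_f|^2}+\av{|\varphi_f'|^2}.\label{diss}
\end{gather}
By \eqref{fourier}, $\varphi_{\cos}'+i\varphi_{\sin}'=i\sum_{n\ge1}u_ne^{in\theta}$, where $u_n=u_n(\lambda)$ solves
\begin{equation}\label{chain}
\Big(\frac\lambda n+n-i\nu\Big)u_n-\frac x2(u_{n+1}-u_{n-1})=\delta_{n1},\qquad u_0=0 .
\end{equation}
Write $u^\sharp(\lambda)=\overline{u(\bar\lambda)}$. Then
\begin{equation}\label{xi}
\varphi_{\cos}'=\frac i2\sum_{n\ge1}(u_ne^{in\theta}-u_n^\sharp e^{-in\theta}),\qquad
\varphi_{\sin}'=\frac12\sum_{n\ge1}(u_ne^{in\theta}+u_n^\sharp e^{-in\theta}).
\end{equation}
For both $f$, the last term of \eqref{fdt} is thus $i\rho(u_1-u_1^\sharp)/4$. Multiply \eqref{chain} by $m_n$, sum, and use \eqref{stat}:
\[
\frac x2u_1=m_1-\lambda\Sigma,\qquad \Sigma=\sum_{n\ge1}\frac{u_nm_n}n .
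\]
Consequently
\[
\chi_f(0)=\Var f-\frac{\rho S}x,\qquad Y_f=\av{f\varphi_f}-\frac\rho x\,\frac{\Sigma-\Sigma^\sharp}{2i}.
\]
With \eqref{diss}, this proves \eqref{key} for $\mathcal E=\Im\sum w_nm_n/n$, where $w_n=\frac12(u_n(\lambda)+u_n(\bar\lambda))$.

Multiplying \eqref{chain} by $\overline{u_n}$ and summing gives $\sum n|u_n|^2\le\Re u_1$ when $\Re\lambda\ge0$. Equivalently,
\begin{equation}\label{ball}
|u_1-\tfrac12|^2+\sum_{n\ge2}n|u_n|^2\le\tfrac14 .
\end{equation}
By convexity, $w$ satisfies the same bound. Cauchy--Schwarz now gives the first part of \eqref{E}. It also gives the second, because $-\av{\xi_{\cos}}=\Im\sum w_nm_n$ by \eqref{xi}, and $(n-1)/n^2\le1/4$.

The identity $\chi_{\sin}(0)=\kappa$ follows from \eqref{moments}. Differentiate $\av{\mA\varphi}=0$ in $x$ and in $\nu$, with $\varphi$ fixed, and then take $\varphi=\varphi_f$ at $\lambda=0$. This gives $\chi_{\cos}(0)=\partial_xC$ and $\av{\varphi_{\sin}'}|_{\lambda=0}=\partial_\nu S$. Differentiating the equation for $\varphi_{\sin}$ in $\theta$ and averaging gives $\lambda\av{\varphi_{\sin}'}+x\chi_{\sin}=C$. This proves \eqref{static}. Finally, $2V/y=\chi_{\cos}(0)+\chi_{\sin}(0)=1-C^2-S^2-2\rho S/x$, which is \eqref{integral}.
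\end{proof}

\subsection{Estimates beyond the maximum of $\kappa$}
Fix $\nu_0\ge2^{-1/2}$. A star denotes a value at $(\nu_0,x_*(\nu_0))$. For $\nu_0=2^{-1/2}$ we use the limits as $x\to0$, namely $\gamma_*=0$, $F_*=G_*=1$ and $\rho_*=\tau_*=\nu_0$. The next lemma, proved in the appendix, says that the mean velocity at this point is small, however large $\nu_0$ is.

\begin{lem}\label{le:corner}
One has $\rho_*^2\le\frac12$, $\tau_*\le1$ and
\[
\Lambda:=\rho_*\tau_*\Big(1+\frac1{4F_*}\Big)+\frac{(1+\nu_0\tau_*)\,\rho_*}8\sqrt{\max(\gamma_*,\tfrac12)}<1 .
\]
\end{lem}

\begin{lem}\label{le:rect}
If $0\le\nu\le\nu_0$ and $x\ge x_*(\nu_0)$, then
\begin{gather}
0\le G-G_*\le\gamma-\gamma_*,\qquad \rho\le\rho_*e^{\gamma_*-\gamma},\qquad\rho\le\tau\le\tau_*,\label{r1}\\
\Var\cos\le\kappa(1+\rho\tau),\qquad\sum_{n\ge2}n|m_n|^2\le\gamma C^2,\qquad\sum_{n\ge1}\frac{|m_n|^2}{n^3}\le2.51\,C^2 .\label{r2}
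\end{gather}
\end{lem}

\begin{proof}
By Proposition~\ref{pr:kappa}, $V\le\gamma$ in this region. Each of its points is reached from the starred one by the moves \eqref{move}. As $H_k/k$ is nonincreasing, Chebyshev's association inequality for the size-biased law of $k$ gives $\gamma\,\E[kH]\le\E[k^2]\,\E H$. Hence
\[
\dot\gamma\le\frac V\gamma\,\E H\le\frac{\dot F}F .
\]
So $Fe^{-\gamma}$ is nondecreasing. Since $\gamma\ge1-1/F$, the quantity $G-\gamma=\gamma/(F-1)$ is nonincreasing. So is $\tau=\nu/G$. Cauchy--Schwarz gives $\gamma^2\le(1-1/F)\,\E k^2\le(1-1/F)\gamma(1+\gamma)$, that is, $\sigma\ge1$. This proves \eqref{r1}.

By Lemma~\ref{le:resp}, $\Var\cos\le\Var\sin=\kappa(1+\rho\tau)$. The two variances add up to $1-\kappa\gamma(1+\tau^2)$. As $\rho\le\tau\le1$, we get $1/(2\kappa)\le1+\tau^2+\gamma$. By \eqref{moments},
\[
\sum_{n\ge2}n|m_n|^2=C^2\Big(\frac1{2\kappa}-1-\tau^2\Big)\le\gamma C^2 .
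\]
If $\gamma\le8$, this bounds $\sum_{n\ge2}|m_n|^2/n^3$ by $C^2/2$. If $\gamma\ge8$, then $C^{-2}=1/(\kappa\gamma)\le2.5$, and the same sum is at most $\sum_{n\ge2}n^{-3}<0.203\le0.51\,C^2$. Since $|m_1|^2\le2C^2$, \eqref{r2} follows.
\end{proof}

\section{Spectral properties of $L$ (Proof of Theorem~\ref{th:spec})}\label{s:spec}
Let $x$ solve \eqref{fixed}, and define
\[
\Delta_f(\lambda)=\int(\kappa-\chi_f(\lambda))\dd\mu,\qquad \mathcal Y_f(\lambda)=\int Y_f(\lambda)\dd\mu .
\]
Thus $\Delta_f(\lambda)=\Delta_f(0)+\lambda\mathcal Y_f(\lambda)$, and $\Delta_{\sin}(0)=0$. We look for constants $M_f>0$ such that
\begin{equation}\label{mult}
M_f\,\Re\mathcal Y_f(\lambda)+\Re\Delta_f(\lambda)>0\qquad(\Re\lambda\ge0).
\end{equation}

\subsection{From \eqref{mult} to exponential decay}\label{ss:semi}
Assume \eqref{mult} for both $f$, and $\Delta_{\cos}(0)\ge0$. If $\Delta_f(\lambda)=0$ with $\Re\lambda\ge0$, then $\Re\mathcal Y_f(\lambda)>0$ and $\lambda=-\Delta_f(0)/\mathcal Y_f(\lambda)$. This forces $\lambda=\Delta_f(0)=0$, and the zero is simple. In particular,
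\[
\int\partial_\omega g\dd\mu=x^2\,\mathcal Y_{\sin}(0)>0 .
\]

Let $\bH^\circ$ be the quotient of $\bH$ by the functions of $\omega$ alone, with norm $\|\varphi'\|_2$. Since $q\le e^{2x}$, the forms $\ell_f$ are bounded on it. By \eqref{decay}, $L^*$ is a finite rank perturbation of the generator of an exponentially stable semigroup on $\bH^\circ$. Hence $e^{tL^*}$ is quasi-compact \cite[V.3.7 and V.3.9]{EN}: the spectrum of $L^*$ in $\{\Re\lambda\ge0\}$ consists of finitely many poles of the resolvent, and the semigroup decays exponentially on the complementary spectral subspace.

By the symmetry of $\mu$, $\ell_{\cos}(\varphi_{\sin})=\ell_{\sin}(\varphi_{\cos})=0$. With $\mathcal R=(\lambda-\mA)^{-1}$ on $\bH^\circ$, it follows that
\[
(\lambda-2L^*)^{-1}\psi=\mathcal R\psi+\sum_f\frac{\ell_f(\mathcal R\psi)}{\Delta_f(\lambda)}\,\varphi_f .
\]
The only pole in the closed right half-plane is therefore $0$, and it is simple. Thus
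\begin{equation}\label{gap}
\|e^{tL^*}-\Pi\|_{\bH^\circ\to\bH^\circ}\le ce^{-\delta t},
\end{equation}
where $\Pi$ projects onto the span of those $\varphi_f|_{\lambda=0}$ for which $\Delta_f(0)=0$.

Put $\phi=x\varphi_{\sin}|_{\lambda=0}$. From \eqref{Lstar} and \eqref{static} we get, in $\bH$,
\begin{equation}\label{jordan}
L^*\phi=g,\qquad(\partial_\theta q)(\phi)=-\int\partial_\omega g\dd\mu .
\end{equation}
These two identities hold for every synchronized solution. The form $\partial_\theta q$ is invariant under $e^{tL^*}$, because $\av{(\mA\varphi)'}=-x\av{\varphi'\cos}$ and $2K\int C\dd\mu=x$. If $\Delta_{\cos}(0)>0$, we conclude that
\[
\Pi\varphi=\frac{(\partial_\theta q)(\varphi)}{(\partial_\theta q)(\phi)}\,\phi .
\]
To prove Theorem~\ref{th:spec}, it remains to check existence, \eqref{mult}, and $\Delta_{\cos}(0)>0$.

\subsection{Laws with bounded support}
\begin{prop}\label{pr:point}
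For each $\nu_0\ge2^{-1/2}$ there are $M_{\cos},M_{\sin}>0$ such that
\[
M_f\,\Re Y_f(\lambda)+\kappa-\Re\chi_f(\lambda)>0
\]
whenever $|\nu|\le\nu_0$, $x\ge x_*(\nu_0)$, $x>0$ and $\Re\lambda\ge0$.
\end{prop}

This proves case (a). Indeed, $\int\kappa\dd\mu\ge\kappa(2\omega_0,\cdot)$, so for $K>K_*(\omega_0)$ equation \eqref{fixed} has a root larger than $x_*(2\omega_0)$. At the largest root, $\Delta_{\cos}(0)=-\int x\partial_x\kappa\dd\mu>0$ by Proposition~\ref{pr:kappa}. To obtain \eqref{mult}, integrate Proposition~\ref{pr:point} with $\nu_0=\max(2\omega_0,2^{-1/2})$.

\begin{proof}[Proof of Proposition~\ref{pr:point}]
Take $\nu\ge0$. We bound $\av{\xi_f^2}$ from below by testing $\xi_f$ against $f'$ and against
\[
h=1-\frac1{2\pi Fq}.
\]
Dividing the first equation of \eqref{stat} by $q$ gives $\int q^{-1}\dd\theta=4\pi^2F$, by continuity also for $\nu=0$. Hence $\av{h^2}=1-1/F=\gamma/G$. Moreover $\av{h\psi}=\av\psi$ whenever $\int\psi\dd\theta=0$, in particular for $\psi=\cos$, $\sin$ and $\xi_f$.

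\smallskip\noindent\emph{The case $f=\cos$.} For $\alpha>0$, let $\psi=-\alpha\sin-\frac\rho{2x}h$. By \eqref{moments} and \eqref{dict},
\[
2\av{\psi\xi_{\cos}}=2\alpha\Re\chi_{\cos}-\frac\rho x\av{\xi_{\cos}},\qquad
\av{\psi^2}=\kappa\Big(\alpha^2(1+\nu\tau)+\alpha\rho\tau+\frac{\rho^2}{4G}\Big).
\]
Insert $\av{\xi_{\cos}^2}\ge2\av{\psi\xi_{\cos}}-\av{\psi^2}$ in \eqref{key}, and use \eqref{r2} and the second part of \eqref{E}. The terms $\av{\xi_{\cos}}$ cancel, leaving
\[
\Re Y_{\cos}+2\alpha(\kappa-\Re\chi_{\cos})\ge
\kappa\Big(2\alpha-\alpha^2(1+\nu\tau)-\alpha\rho\tau-\frac{\rho^2}{4G}-\frac{\rho\sqrt\gamma}8\Big).
\]
By \eqref{r1}, the bracket can only decrease if we replace $\nu,\tau,\rho,G$ by $\nu_0,\tau_*,\rho_*,G_*$, and $\rho\sqrt\gamma$ by $\rho_*\sqrt{\max(\gamma_*,1/2)}$. Choose $\alpha=(1-\rho_*\tau_*/2)/(1+\nu_0\tau_*)$. Since $\nu_0/G_*=\tau_*$ and $\rho_*/G_*=\tau_*/F_*$, the new bracket equals $(1-\Lambda)/(1+\nu_0\tau_*)$. This is positive by Lemma~\ref{le:corner}, so we can take $M_{\cos}=1/(2\alpha)$.

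\smallskip\noindent\emph{The case $f=\sin$.} The function $\psi=\cos-\frac Gxh$ is orthogonal to $h$ in $L^2(q)$. By \eqref{r2} and $\rho\tau=\tau^2/\sigma\le1/\sigma$,
\[
\av{\psi^2}=\av{\cos^2}-\kappa G=\Var\cos-\frac\kappa\sigma\le\kappa .
\]
Set $X=\Re\chi_{\sin}/\kappa$ and $Z=\Re Y_{\sin}/\kappa$. By \eqref{static}, $\av{h\xi_{\sin}}=x\kappa Z$ and $\av{\psi\xi_{\sin}}=\kappa(X-GZ)$. Bessel's inequality gives
\[
\av{\xi_{\sin}^2}\ge\kappa\big((X-GZ)^2+GZ^2\big).
\]
The first part of \eqref{E} and \eqref{r2} give $\mathcal E\le1.3\,C$. With $\varepsilon=1.3\,\rho$, inequality \eqref{key} becomes
\[
(X-GZ)^2+G\Big(Z-\frac1{2G}\Big)^2\le\varepsilon+\frac1{4G}.
\]
Let $M_{\sin}=G_*+\frac12$, $d=G-G_*$ and $a=d-\frac12$. By Cauchy--Schwarz,
\[
X-M_{\sin}Z=(X-GZ)+aZ\le\frac a{2G}+\Big(1+\frac{a^2}G\Big)^{1/2}\Big(\varepsilon+\frac1{4G}\Big)^{1/2}.
\]
As $a<2G$, the right side is less than $1$ if and only if $\varepsilon(G_*+\frac14+d^2)<G_*+\frac14$. This holds because $G_*\ge1$ and, by \eqref{r1},
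\[
\varepsilon\le\frac{1.3}{\sqrt2}\,e^{-d}<\frac1{1+d^2}.
\]
Thus $M_{\sin}Z+1-X>0$, as required.
\end{proof}

\subsection{Laws with a first moment}
Let $r=\int C\dd\mu$. We first show that it is enough to have
\begin{equation}\label{crude}
\int(\nu S+2|\rho|)\dd\mu<r,\qquad x\int\av{(\cos-r)^2}\dd\mu<r .
\end{equation}
For $\nu\ge0$, \eqref{E} gives $\mathcal E\le2$. Use $\av{\xi_f^2}\ge2\av{\psi\xi_f}-\av{\psi^2}$ in \eqref{key}, with $\psi=-\sin$ and $\psi=\cos-r$ respectively. For every $\nu$ we obtain
\begin{align*}
\Re Y_{\cos}+2(\kappa-\Re\chi_{\cos})&\ge(C-\nu S-2|\rho|)/x,\\
(1+2rx)\Re Y_{\sin}+2(\kappa-\Re\chi_{\sin})&\ge(2C-2|\rho|)/x-\av{(\cos-r)^2}.
\end{align*}
Since $\nu S\ge0$, \eqref{crude} implies \eqref{mult}. It also implies $\Delta_{\cos}(0)>0$, because $\chi_{\cos}(0)\le\Var\cos$.

\smallskip\noindent\emph{Case (b).} The function $\int\kappa\dd\mu$ is positive and vanishes at infinity. So for large $K$ a largest root $x$ exists, and $x\to\infty$ with $K$. For fixed $\nu$, \eqref{q} bounds $q$ by $e^{2\pi|\nu|}$ times the density proportional to $e^{x\cos\theta}$. Hence $x\av{(1-\cos)^2}\to0$ and $r\to1$. Also $\nu S+2|\rho|\to0$, and this quantity is at most $3|\nu|$.

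Next, $x\av{(1-\cos)^2}\le2(x-\gamma)$, and we claim that $x-\gamma\le8(1+|\nu|)$. If $x\ge x_*(\nu)$, this follows from \eqref{integral} and $V\le\gamma$. Otherwise let $n=\lceil|\nu|\rceil$. At the point $(\nu,2n)$ one has $t_0\le\dots\le t_n$, so $\gamma\ge n/2$ and $\kappa\ge1/(8n)$ there. Thus $x<x_*\le1/\sup\kappa\le8n$, which proves the claim.

Since $\int\av{(\cos-r)^2}\dd\mu\le\int\av{(1-\cos)^2}\dd\mu$, dominated convergence gives \eqref{crude}.

\smallskip\noindent\emph{Case (c).} As $\int|\omega|\dd\mu\to0$, the function $\int\kappa\dd\mu$ converges uniformly on $(0,2K]$ to $\kappa(0,\cdot)$, which decreases strictly from $\frac12$. So \eqref{fixed} has roots, and they converge to the positive root for $\mu=\delta_0$. The first integral in \eqref{crude} tends to $0$. The second inequality holds strictly in the limit, since $\Var\cos=\chi_{\cos}(0)<\kappa$ at $\nu=0$. This completes the proof of Theorem~\ref{th:spec}.\qed

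\section{Asymptotics of the fluctuation process (Proof of Theorems~\ref{th:main} and~\ref{th:binary})}\label{s:spde}

\subsection{Existence and uniqueness}
For any synchronized solution, $L^*$ is a bounded perturbation of $\frac12\mA$, so it generates a strongly continuous semigroup on $\bH$. By the stochastic Fubini theorem,
\begin{equation}\label{mild}
\eta_t(\varphi)=\eta_0(e^{tL^*}\varphi)+\int_0^t\dd W_s(e^{(t-s)L^*}\varphi)
\end{equation}
solves \eqref{spde}. If $\tilde\eta$ is the difference of two solutions and $\varphi\in\mathcal D(L^*)$, then $s\mapsto\tilde\eta_s(e^{(t-s)L^*}\varphi)$ has zero derivative. This gives uniqueness.

\subsection{Linear behavior}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{jordan},
\[
\eta_t(\phi)=\eta_0(\phi)+t\,\eta_0(g)+W_t(\phi).
\]
The periodic primitives of $1-2\pi q(\pi-\theta)$ solve $\mA\varphi=x(S-\sin)$, by \eqref{stat}. Hence $\phi'=1-2\pi q(\pi-\theta)$. We obtain the decomposition in \eqref{expansion}, with the constants \eqref{speed} and
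\[
R_t(\varphi)=\eta_0(\Pi\varphi)+\eta_t(\varphi-\Pi\varphi).
\]
Let $\psi_t=e^{tL^*}(\varphi-\Pi\varphi)$. By \eqref{gap}, $\|\psi_t'\|_2\le ce^{-\delta t}\|\varphi\|_{\bH}$. For each $\omega$,
\[
\frac{\mathrm d}{\mathrm dt}\av{\psi_t}=K\big(C\ell_{\cos}(\psi_t)+S\ell_{\sin}(\psi_t)\big),
\]
so $\sup_t\|\psi_t\|_{\bH}\le c\|\varphi\|_{\bH}$. The bound on $R_t(\varphi)$ follows from \eqref{mild} and It\^o's isometry.

If $\varphi\in\mathcal D(L^*)$, the same bound applies to $\eta_t(L^*\psi_0)$. Equation \eqref{spde} and Doob's inequality then bound $\bE\sup_{n\le t\le n+1}|\eta_t(\psi_0)|^2$ uniformly in $n$. By Borel--Cantelli, $R_t(\varphi)/t\to0$ almost surely.

Finally, the $L^2$ energy estimate for \eqref{Lstar} gives $\int_0^1\|\partial_\theta e^{tL^*}\varphi\|_2^2\dd t\le c\|\varphi\|_2^2$. With \eqref{gap}, it follows that $\int_0^\infty\|\psi_t'\|_2^2\dd t\le c\|\varphi\|_2^2$. If $\mu$ has finite support, the embedding $\bH\subset L^2$ is Hilbert--Schmidt. Summing over an orthonormal basis bounds the stochastic part of $R_t$ in $L^2(\mathbf P;\bH')$. The other part has norm at most $c\|\eta_0\|_{\bH'}$.
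\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binary}(i)]
For $K>K_*$, apply Theorem~\ref{th:main}. For $K=K_*$, we have $x=x_*(2\omega_0)>0$ and $\Delta_{\cos}(0)=0$. Proposition~\ref{pr:point} still applies. So by \S\ref{ss:semi}, $\partial_\omega g(\omega_0)>0$, and \eqref{gap} holds with $\Pi$ of rank two.

The additional vector $\tilde\phi=\varphi_{\cos}|_{\lambda=0}$ has $(\partial_\theta q)(\tilde\phi)=0$ by symmetry. Moreover $L^*\tilde\phi=C/2$ is constant on the support of $\mu$. As $\eta_0(1)=0$, we get $\eta_t(\tilde\phi)=\eta_0(\tilde\phi)+W_t(\tilde\phi)$. The preceding proof now gives the same decomposition, with $\bE\|R_t\|_{\bH'}^2\le c(1+t)$.
\end{proof}

\subsection{Exponential growth}
Suppose that $\Delta_f(\lambda)=0$ with $\Re\lambda>0$. Then $\varphi=\varphi_f+\av f/\lambda$ satisfies $2L^*\varphi=\lambda\varphi$, so almost surely
\[
e^{-\lambda t/2}\eta_t(\varphi)\longrightarrow\eta_0(\varphi)+\int_0^\infty e^{-\lambda s/2}\dd W_s(\varphi).
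\]
The integral is a nonconstant Gaussian variable independent of $\eta_0$. The limit is therefore almost surely nonzero, and it only remains to find such a zero of $\Delta_f$.

\begin{proof}[Proof of Theorem~\ref{th:binary}(ii)]
A non-maximal root satisfies $x<x_*(2\omega_0)$, so $\Delta_{\cos}(0)<0$. The function $\Delta_{\cos}$ is real on $[0,\infty)$, and by \eqref{decay} it tends to $1/(2K)$ at infinity. So it has a positive zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
At $x=0+$ we have $\int\kappa\dd\mu\ge\frac16>\frac18$. So \eqref{fixed} has roots, all in $(0,8]$. Put $\nu_0=2\omega_0$ and $\lambda=z+i\nu_0$, and let $\nu_0\to\infty$. The following limits are uniform in $x\le8$ and locally uniform in $\Re z>0$.

By \eqref{chain} and \eqref{ball}, the sequences $u(\lambda)$ and $u(\bar\lambda)$ tend to $0$ in $\ell^2$ for $\nu=0$. For $\nu=\nu_0$ the same is true, except that $u_1(\lambda)\to1/(1+z)$. In that case $m_n\to0$ for $n\ge1$, by \eqref{stat}. Hence \eqref{xi} gives
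\[
\Delta_{\sin}(z+i\nu_0)\longrightarrow\frac18-\frac1{6(1+z)}.
\]
By Rouch\'e's theorem, there is a zero near $z=\frac13$.
\end{proof}

\appendix
\section{The maximum point of $\kappa$ (Proof of Lemma~\ref{le:corner})}
We drop the stars and write $\nu$ for $\nu_0$. If $\nu^2=\frac12$, then $\Lambda=23/32$ and there is nothing more to prove. Otherwise $x>0$ and $V=\gamma$.

\smallskip\noindent\emph{Step 1: two relations.} We have $\E b_k=\kappa$ and $y\,\E[kb_k]=\E[k(k-1)]=\gamma^2$. So $\kappa-b_k$ is orthogonal to all affine functions of $k$. With $d_k=(k+1)^2+\nu^2$, the product $b_kd_k=k+\frac12$ is affine. Therefore
\[
0\le\E[(\kappa-b_k)^2d_k]=\kappa\big(\kappa\,\E d_k-\gamma-\tfrac12\big).
\]
By \eqref{integral}, $\E d_k=y+\gamma+1+\rho^2$. So $y\le2\gamma(1+\gamma+\rho^2)$, that is, $\nu^2\le\gamma^2+(2\gamma+1)\rho^2$. By \eqref{dict}, this has the equivalent forms
\begin{equation}\label{A1}
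2\rho\tau+\gamma\tau^2\le\gamma+2\rho^2,\qquad
\rho^{-2}\ge\frac{F^2-1-2\gamma}{\gamma^2}=\sigma^2+\frac{2(\sigma-1)}\gamma .
\end{equation}
The identity $\E(k-\gamma-1)^2=\gamma+1$ can be written
\begin{equation}\label{A2}
\sigma=1+\sum_{k\ge1}t_k\,\frac{(\gamma+1-k)^2}{\gamma(\gamma+1)} .
\end{equation}
In particular $\rho\le\tau$. Then \eqref{A1} gives $\tau\le1$ and $\nu\tau=\rho\tau+\gamma\tau^2\le\gamma+\rho^2$.

\smallskip\noindent\emph{Step 2: $\rho^2\le\frac12$.} Suppose $\gamma\le\frac23$. From $2/F\le\E[(k-1)(k-2)]=\gamma^2-2\gamma+2$, we get
\[
\frac{1+2\gamma+2\gamma^2}{F^2}\le1-\frac{\gamma^3}4(4-9\gamma+6\gamma^2-2\gamma^3)\le1,
\]
since the cubic is decreasing and equals $2/27$ at $\frac23$. Now apply \eqref{A1}.

Suppose $\gamma\ge\frac23$. The term $k=1$ of \eqref{A2}, inserted in \eqref{A1}, gives $\rho^{-2}\ge1+2t_1$. Moreover $2t_1=y/(1+\nu^2)\ge\min(1,\gamma^2+2\gamma-\rho^2)$. Starting from $\rho\le1$, we obtain $\rho^2\le9/16$. A second application gives $\rho^2\le\frac12$.

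\smallskip\noindent\emph{Step 3: $\gamma\le1$.} By \eqref{A1} and Step 2, $2\rho\tau+2\gamma(\rho\tau)^2\le1+\gamma$. This forces $\rho\tau\le0.62$. Hence $\Lambda\le0.775+2.5/(8\sqrt2)<1$.

\smallskip\noindent\emph{Step 4: $1\le\gamma\le6$.} We know that $\nu^2\le\gamma^2+\gamma+\frac12$ and $y-\nu^2\ge\gamma^2+2\gamma-\frac12$. For $1\le c\le2$, it follows that
\[
y-c(\nu^2+k^2)\ge2\gamma^2+3\gamma-c(\gamma^2+\gamma+\tfrac12+k^2),
\]
and the right side increases with $\gamma$. Thus, for $1\le k\le a\le\gamma$,
\begin{equation}\label{A3}
\frac{t_k}{t_{k-1}}\ge\Big(1-\frac1{2k}\Big)\min\Big(2,\frac{2a^2+3a}{a^2+a+\frac12+k^2}\Big).
\end{equation}
For $k\le a$, the weights in \eqref{A2} also increase with $\gamma\ge a$. Keeping only these terms, and evaluating the weights at $a$, gives a bound $\sigma\ge s$ valid for all $\gamma\ge a$.

For $\gamma\in[a,b]$, \eqref{A1} gives $\rho^2\le\bar\rho^2:=(s^2+2(s-1)/b)^{-1}$ and $\rho\tau\le s\bar\rho^2$. Therefore
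\begin{equation}\label{A4}
\Lambda\le s\bar\rho^2\Big(1+\frac1{4(1+sa)}\Big)+\frac{(1+b+\bar\rho^2)\,\bar\rho\sqrt b}8 .
\end{equation}
In the table, $s$ is rounded down and the last line is rounded up.
\[
\begin{array}{c|cccccc}
[a,b]&[1,\frac32]&[\frac32,2]&[2,3]&[3,4]&[4,5]&[5,6]\\\hline
s&1.35&1.51&1.77&2.26&2.82&3.56\\
\text{right side of \eqref{A4}}&0.950&0.939&0.997&0.947&0.912&0.856
\end{array}
\]

\smallskip\noindent\emph{Step 5: $\gamma\ge6$.} With $a=6$, \eqref{A3} gives $t_1\ge1$, $t_2\ge1.45$ and $t_3\ge2.1$. For $4\le k\le\gamma-2$, the choice $a=k+2$ gives $t_k/t_{k-1}\ge k/(k-1)$; this reduces to $6k^3-16k^2-31k+14\ge0$. So $t_k\ge0.7k$ for $k\le\gamma-2$.

Let $n=\lfloor\gamma\rfloor+1\ge7$. By \eqref{A2},
\[
\sigma-1\ge\frac{0.7}{n(n-1)}\sum_{k=1}^{n-3}k(n-k)^2\ge0.7\Big(\frac{n(n+1)}{12}-\frac5n\Big).
\]
In particular $\sigma\ge3.7$, so $\rho^2\le0.1$ and $1/(4F)\le0.02$. Since $\rho\tau\le\rho\le1/\sigma$,
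\[
\sigma\Lambda-1\le0.02+\frac{(n+1.1)\sqrt n}8 .
\]
At $n=7$, the lower bound for $\sigma-1$ exceeds $2.76$, while the upper bound for $\sigma\Lambda-1$ is below $2.70$. After division by $n^{3/2}$, the former increases with $n$ and the latter decreases. Hence $\Lambda<1$.\qed

\end{document}
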